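\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\End{\operatorname{End}}
\def\Def{\operatorname{Def}}
\def\SL{\operatorname{SL}}
\def\spn{\operatorname{span}}
\def\bw{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Curves of genus $15$ in $G(3,7)$]{Rank-$3$ bundles with canonical
determinant and the general curve of genus $15$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general curve of genus $15$ carries a stable vector bundle
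of rank $3$ with canonical determinant and seven sections, although the
usual expected dimension for such bundles is $-35$. The bundle is a reduced
isolated point of its Brill-Noether locus, and it exhibits the canonical
curve as a component of a linear section of the Grassmannian $G(3,7)$.
\end{abstract}

\maketitle

\section{Introduction}

A globally generated bundle of rank $r$ with canonical determinant and $k$
sections maps a curve to the Grassmannian $G(r,k)$, with the Pl\"ucker
coordinates becoming holomorphic differentials. Mukai used such bundles to
describe the general curves of genus $6$, $8$ and $9$ in terms of $G(2,5)$,
$G(2,6)$ and $G(3,6)$; see \cite{mu1} and \cite{mu3}. These bundles exist
outside the range predicted by the usual Brill-Noether number. The reason
is that a wedge of $r$ sections is a differential, which is unobstructed in
every deformation. In rank $2$ this was observed by Bertram, Feinberg and
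Mukai in \cite{b-f} and \cite{mu2}, and Osserman and Teixidor i Bigas showed
in \cite{o-t} that the improved dimension bound survives degeneration to
curves with two components. Bounds of the same kind in higher rank were
obtained in a range of cases by Osserman \cite{os} and by Grzegorczyk and
Newstead \cite{g-n}. In genus $g$, the modified expected dimension is
\begin{align*}
\rho_\omega&=(r^2-1)(g-1)-k\bigl(k+(r-2)(g-1)\bigr)+\tbinom kr\\
&=\bigl(3-(r-2)(k-r-2)\bigr)(g-1)+\tbinom kr-k^2 .
\end{align*}

Suppose that $2\le r\le k-2$. Up to exchanging $r$ and $k-r$, the only pairs
$(r,k)$ with $\rho_\omega\ge0$ for all large $g$ are
$$(2,k),\qquad(3,6),\qquad(3,7).$$
For these the tree $T_{2,r,k-r}$ is the Dynkin diagram $D_k$, $E_6$ or
$E_7$, while the pair $(3,8)$ corresponding to $E_8$ has $\rho_\omega=-8$ in
every genus. The first case is the subject of the Bertram-Feinberg-Mukai
conjecture; see for instance \cite{te} and \cite{zh}. The genera with
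$\rho_\omega$ at or near $0$ are of particular interest: the finitely many
bundles in genus $13$ and $16$ are studied in \cite{f-j-p} and \cite{f-v},
and are the starting point for the proof in the latter that
$\overline{\mathcal M}_{16}$ is uniruled (see also \cite{fa}). In the second
case $\rho_\omega=2g-18$, which vanishes for Mukai's bundle in genus $9$;
see also \cite{l-m-n}. In the last case
$$\rho_\omega=g-15,$$
and to our knowledge no such bundle was known on a general curve of genus
$15$. We prove that it exists.

\begin{thm}\label{thm:main} Let $X$ be a general complex curve of genus
$15$. Then $X$ has a stable, globally generated vector bundle $\sE$ of rank
$3$ with
$$\det\sE\cong\omega_X\quad\text{and}\quad h^0(\sE)=7,$$
such that $\bw^2H^0(\sE)\to H^0(\bw^2\sE)$ is an isomorphism and the
trace-free Petri map
$$H^0(\sE)\otimes H^0(\sE^*\otimes\omega_X)\to
H^0(\End_0\sE\otimes\omega_X)$$
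is surjective, with kernel $\bw^3H^0(\sE)$. In particular, $\sE$ is a
reduced isolated point of the locus of stable rank-$3$ bundles with
canonical determinant and at least seven sections.
\end{thm}

The bundle leads to the following description of the canonical curve.

\begin{thm}\label{thm:section} The bundle of Theorem \ref{thm:main} may be
chosen so that the map $X\to G(3,7)\subseteq\PP^{34}$ is the canonical
embedding of $X$ in a linear subspace $\PP^{14}$, and so that $X$ is a
generically reduced irreducible component of $G(3,7)\cap\PP^{14}$.
\end{thm}

Note that $G(3,7)$ has codimension $22$, so a general $\PP^{14}$ does not
meet it at all.

The proof begins with a bundle having one section too many. We construct an
irreducible rational curve with $15$ nodes, mapping to a ruled surface in
$G(3,8)$, and determine exactly the first-order obstructions to deforming
its eight sections. It follows that the space of deformations keeping seven
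of the sections is smooth of dimension $42=\dim\mathcal M_{15}$. Whether
this space dominates $\mathcal M_{15}$ is then controlled by a linear map
attached to the surface alone. We study that map by specializing the
surface to a tangent developable, where the question comes down to four
$2\times2$ determinants. No computer calculation is needed.

Our surfaces are modeled on degenerate K3 surfaces of genus $15$ with their
rigid bundle of rank $3$, although we use no theory of K3 surfaces. The use
of the tangent developable in this role goes back to O'Grady and to
Buchweitz and Schreyer, and is central to \cite{a-f-p-r-w}. The description
of obstructions by Gaussian maps is due to Arbarello and Cornalba
\cite{a-c}, and is used in rank $2$ in \cite{fa}.

Our results stop short of a full analogue of Mukai's theorems. We do not
determine the number of such bundles, or whether $G(3,7)\cap\PP^{14}$ is
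equal to $X$. Nor do we prove existence for $g>15$ or nonexistence for
$g<15$, both of which the value of $\rho_\omega$ suggests.

\section{Preliminaries}

We work over $\CC$. In this section we reduce the smoothing problem to
three conditions on a single nodal curve.

\begin{notn}\label{notn:tensors} Given a vector space $V$, we regard
elements of $V\otimes\bw^2V$ as trilinear forms $\kappa(a;b,c)$ on $V^*$
which are alternating in $b,c$. We have
$$V\otimes\bw^2V=\bw^3V\oplus S(V),$$
where $S(V)$ consists of the forms with
$\kappa(a;b,c)+\kappa(b;c,a)+\kappa(c;a,b)=0$. If $\dim V=7$, the summands
have dimensions $35$ and $112$.
\end{notn}

Let $C$ be an irreducible nodal curve of arithmetic genus $15$, and $\sE$ a
vector bundle of rank $3$ with $\det\sE\cong\omega_C$. Then
$\bw^2\sE\cong\sE^*\otimes\omega_C$, and the above decomposition of
$\sE\otimes\bw^2\sE=\End\sE\otimes\omega_C$ is the one into scalar and
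trace-free parts. Thus a subspace $V\subseteq H^0(\sE)$ gives a map
$$\mu_V:S(V)\to H^0(\End_0\sE\otimes\omega_C).$$
If $V$ generates $\sE$, the fibers of $\sE^*$ are $3$-planes in $V^*$, and
$\mu_V(\kappa)=0$ if and only if $\kappa$ restricts to zero on each of them.

Now suppose that $\sE$ is simple, and set $V=H^0(\sE)$ and
$W=H^0(\bw^2\sE)=H^1(\sE)^*$. Let $(B,0)$ be the analytic germ parametrizing
deformations $(C_b,\sE_b)$ of $(C,\sE)$ with $\det\sE_b\cong\omega_{C_b}$.
The map from $B$ to the $42$-dimensional smooth germ $\Def(C)$ is smooth,
with relative tangent spaces $H^1(\End_0\sE_b)$ of dimension $112$. The
cohomology of the family is computed, compatibly with base change, by a map
$$A:V\otimes\sO_B\to W^*\otimes\sO_B,\qquad A(0)=0.$$
Its derivative $dA:T_0B\to(V\otimes W)^*$ records the first-order
obstructions to extending sections.

The following is the source of the term $\binom kr$ in $\rho_\omega$.

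\begin{lem}\label{lem:residue} Let $R'\to R$ be a small extension of local
Artin $\CC$-algebras with kernel $J$, and fix an $R'$-point of $(B,0)$.
Suppose that $s_1,s_2,s_3\in V$ have been extended over $R$, and let
$o_i\in H^1(\sE)\otimes J$ be the obstructions to extending them over $R'$.
Then
$$o_1\wedge s_2\wedge s_3+o_2\wedge s_3\wedge s_1+o_3\wedge s_1\wedge s_2=0
\quad\text{in }H^1(\omega_C)\otimes J.$$
\end{lem}

\begin{proof} Choosing local lifts, we see that the left side is the
obstruction to extending the wedge of the three sections over $R'$. This
wedge is a section of the relative dualizing sheaf, and all such sections
extend.
\end{proof}

We obtain the following smoothing criterion.

\begin{prop}\label{prop:smoothing} Suppose that $\sE$ is simple and
$\dim V=8$, and let $V'\subseteq V$ be a hyperplane. Assume that:
\begin{itemize}
\item[(I)] the map $\bw^2V\to W$ is surjective;
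\item[(II)] every element of $V\otimes W$ annihilated by the image of $dA$
lies in the image of $\bw^3V$;
\item[(III)] the maps $\bw^2V'\to W$ and $\mu_{V'}$ are injective.
\end{itemize}
Let $Z\subseteq B\times G(7,V)$ be the space of pairs $(b,V_b)$ with
$A(b)|_{V_b}=0$. Then near $(0,V')$ the space $Z$ is smooth of dimension
$42$. Moreover, on a dense open subset of a neighborhood of this point, we
have $V_b=H^0(\sE_b)$, the maps $\bw^2V_b\to H^0(\bw^2\sE_b)$ and
$\mu_{V_b}$ are isomorphisms, and $Z\to\Def(C)$ is \'etale.
\end{prop}

\begin{proof} Since $\chi(\sE)=-14$, we have $\dim W=22$. By Lemma
\ref{lem:residue} and (II), the image $\Sigma$ of $dA$ is the annihilator of
$\bw^3V$, so $\dim\Sigma\ge8\cdot22-56=120$. Write $V'=\ker y$, and use (I)
to regard $W^*$ as a subspace of $\bw^2V^*$. The kernel of the restriction
map $\Sigma\to(V'\otimes W)^*$ consists of the tensors $y\otimes\beta$ with
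$\beta\in W^*$ and $y\wedge\beta=0$. The latter condition says that $\beta$
annihilates $\bw^2V'$, which by (III) is a hyperplane in $W$. Hence the
kernel has dimension $1$, and the image has dimension at least $119$. On the
other hand, the image lies in the annihilator of $\bw^3V'$, which has
dimension $7\cdot22-35=119$. The two are therefore equal.

Because $A(0)=0$, this image is also the image of the Jacobian at $(0,V')$
of the equations defining $Z$. Given a point of $Z$ over $R$ and a small
extension $R'\to R$, lift the point arbitrarily to the smooth space
$B\times G(7,V)$. By Lemma \ref{lem:residue}, the resulting value of the
equations annihilates $\bw^3V'$, so it can be removed by changing the lift.
Thus $Z$ is smooth at $(0,V')$, of dimension $(42+112)+7-119=42$.

The one-dimensional kernel above gives a tangent vector to $Z$ on which $dA$
is nonzero. Hence $A(b)\ne0$ on a dense open subset, and there
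$H^0(\sE_b)=V_b$ and $h^0(\bw^2\sE_b)=21$. The two maps in (III) remain
injective near $(0,V')$, so on this open subset they are isomorphisms by
dimension. Finally, at such a point a tangent vector to the fiber of
$Z\to\Def(C)$ is a class in $H^1(\End_0\sE_b)$ whose cup product with $V_b$
vanishes. This class is orthogonal to the image of $\mu_{V_b}$ under Serre
duality, so it is zero. Since $Z$ and $\Def(C)$ are smooth of the same
dimension, the map is \'etale.
\end{proof}

\section{Canonical curves on scrolls}

From now on $V$ is the space of binary forms of degree $7$, written as
polynomials of degree at most $7$ in $t$. We let $e_0,\dots,e_7\in V^*$ be
dual to $1,t,\dots,t^7$. Given $q\in\CC^*$, we write $p_i=p_i(z)\in V^*$ for
evaluation at $t=q^iz$. Replacing $z$ by $qz$ raises all indices by one, so
any identity in $z$ among the $p_i$ may be shifted.

\begin{defn}\label{defn:scroll} For $z\in\PP^1$, let
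$U_2(z)\subseteq U_4(z)\subseteq V^*$ be the annihilators of the forms
vanishing on the divisors $[qz]+[q^2z]$ and $[z]+[qz]+[q^2z]+[q^3z]$
respectively. The {\bf scroll} $R_q$ is the $\PP^1$-bundle over $\PP^1$
parametrizing $3$-planes $\Pi$ with $U_2(z)\subseteq\Pi\subseteq U_4(z)$.
\end{defn}

The $R_q$ form a smooth projective family over $\CC^*$, including $q=1$, and
they map to $G(3,V^*)$. Dividing $p_0\wedge p_1\wedge p_2$ by the Vandermonde
determinant of $z,qz,q^2z$, we obtain
\begin{equation}\label{eq:pi}
\pi(z)=\sum_{j=0}^{15}\pi_jz^j,\qquad
\pi_j=\sum_{\substack{0\le a<b<c\le7\\a+b+c=j+3}}
s_{(c-2,b-1,a)}(1,q,q^2)\,e_a\wedge e_b\wedge e_c,
\end{equation}
where $s_\lambda$ denotes the Schur polynomial. For $q=1$, and hence for
general $q$, all these coefficients are nonzero, and the $\pi_j$ span a
$16$-dimensional space $P_q\subseteq\bw^3V^*$. The general ruling of $R_q$
joins $\pi(z)$ to $\pi(qz)$, and becomes a tangent line for $q=1$.

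We identify $\bw^2V$ with the antisymmetric polynomials of bidegree $(7,7)$
in variables $b,c$, and let $N_q\subseteq\bw^2V$ consist of the multiples of
$\prod_{i=-2}^2(c-q^ib)$. The cofactor is an arbitrary symmetric polynomial
of bidegree $(2,2)$, so $\dim N_q=6$.

For the rest of this section and in the next, we take $q$ general and not a
root of unity. Let $h$ be a general polynomial of degree $15$, with roots
$x_1,\dots,x_{15}$, and let $C$ be obtained from $\PP^1$ by identifying
$x_i$ with $x_i/q$ for each $i$. The differential
$$\Phi=\left(\frac{\pi(z)}{h(z)}-\frac{\pi(qz)}{h(qz)}\right)\frac{dz}z$$
is regular at $0$ and $\infty$, and has opposite nonzero residues at $x_i$
and $x_i/q$. Since the $\pi_j$ are independent, $\Phi$ is a nowhere
vanishing section of $\bw^3V^*\otimes\omega_C$. It is decomposable, and
corresponds to the section of $R_q$ given by
\begin{equation}\label{eq:plane}
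\Pi(z)=\spn(p_0+\tau p_3,\,p_1,\,p_2),\qquad
\tau=\tau(z)=-\frac{h(z)}{q^3h(qz)} .
\end{equation}
We thus have a map $C\to G(3,V^*)$. The pullback of the dual tautological
bundle is a bundle $\sE$ of rank $3$, generated by $V$, with
$\det\sE\cong\omega_C$.

\begin{lem}\label{lem:bundle} With notation as above:
\begin{itemize}
\item[i)] we have $H^0(\sE)=V$, and $\sE$ is simple;
\item[ii)] the map $\bw^2V\to W=H^0(\bw^2\sE)$ is surjective, with kernel
$N_q$;
\item[iii)] identifying $P_q^*$ with the polynomials of degree at most $15$
by means of $\pi(z)$, the map $P_q^*\to H^0(\omega_C)$ given by $\Phi$ is
surjective, with kernel spanned by $h$.
\end{itemize}
\end{lem}

\begin{proof} For i), let $s\in H^0(\sE)$, regarded as a linear form on each
$\Pi(z)$. Each of $p_1,p_2$ spans a line subbundle of degree $-7$ over
$\PP^1$, so $s(p_1)=v(qz)$ and $s(p_2)=v'(q^2z)$ for some $v,v'\in V$. Since
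$p_1(x_i)=p_2(x_i/q)$, we have $v(qx_i)=v'(qx_i)$ for all $i$, and hence
$v=v'$. Then $s-v$ is a section of the line bundle $(\Pi/U_2)^*$ on $\PP^1$,
which has degree $28-12=16$. The plane at the $i$th node is
$U_2(x_i)+U_2(x_i/q)$, so $s-v$ vanishes at all $30$ preimages of the nodes,
and $s=v$.

An endomorphism of $\sE$ now induces an endomorphism of $V^*$ preserving
every $\Pi(z)$. For general $z$ we have $\Pi(z)\cap\Pi(qz)=\spn(p_2)$, so
every point of a rational normal curve in $\PP(V^*)$ is an eigenvector. The
endomorphism is therefore a scalar.

For ii), a form $\sigma\in\bw^2V$ vanishing on every $\Pi(z)$ satisfies
$\sigma(p_1,p_2)=0$, and so $\sigma(p_i,p_{i+1})=0$ for all $i$. Then
$\sigma(p_0+\tau p_3,p_1)=0$ gives $\sigma(p_i,p_{i+2})=0$ for all $i$, so
$\sigma\in N_q$. The converse is clear from \eqref{eq:plane}. Surjectivity
follows, since $\dim W=22=28-6$ by i).

For iii), a polynomial $F$ lies in the kernel exactly when $F/h$ is
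invariant under $z\mapsto qz$, that is, constant. Surjectivity again follows
by dimension.
\end{proof}

\section{Obstructions to deforming the sections}

We now verify condition (II) of Proposition \ref{prop:smoothing}.

\begin{prop}\label{prop:obstruction} For the pair $(C,\sE)$ constructed
above, every element of $V\otimes W$ annihilated by the image of $dA$ lies
in the image of $\bw^3V$.
\end{prop}

By Lemmas \ref{lem:residue} and \ref{lem:bundle}, it is enough to consider
the image of an element $\kappa\in S(V)$. We attach to $\kappa$ the following
polynomials in $z$, where $p_i'=z\,dp_i/dz$:
\begin{align*}
[i,j|k]&=\kappa(p_i;p_j,p_k)+\kappa(p_j;p_i,p_k),\\
\gamma(z)&=\kappa(p_0';p_1,p_2)+\kappa(p_1';p_2,p_0)+\kappa(p_2';p_0,p_1).
\end{align*}
Note that $[i,j|k]+[j,k|i]+[k,i|j]=0$, and that
$3\kappa(p_i;p_j,p_k)=[i,j|k]-[i,k|j]$ because $\kappa\in S(V)$.

\begin{lem}\label{lem:vanishing} If $\kappa\in S(V)$ is annihilated by the
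image of $dA$, then:
\begin{itemize}
\item[i)] $[0,0|k]=0$ for $k=\pm1,\pm2$;
\item[ii)] $[0,3|1]=[0,3|2]=0$;
\item[iii)] $\kappa$ restricts to zero on $\spn(p_0,p_1,p_2)$;
\item[iv)] $\gamma=0$;
\item[v)] $[0,4|2]=0$.
\end{itemize}
\end{lem}

\begin{proof} We first use deformations of $\sE$ on the fixed curve. By
Serre duality these give $\mu_V(\kappa)=0$, so $\kappa$ vanishes on every
$\Pi(z)$. Evaluating on the basis \eqref{eq:plane}, we find
$[1,1|2]=[2,2|1]=0$, which is i) for $k=\pm1$. Next,
$$[1,1|0]+\tau[1,1|3]=[2,2|0]+\tau[2,2|3]=0$$
gives i) for $k=\pm2$, and then
$$[0,0|k]+2\tau[0,3|k]+\tau^2[3,3|k]=0\qquad(k=1,2)$$
gives ii). Let $X_0,X_1,X_2$ be the quotients of $[1,2|0]$, $[0,2|1]$,
$[0,1|2]$ by $z^3h(z)$. The identities
$$[1,2|0]+\tau[1,2|3]=[0,1|2]+\tau[3,1|2]=[0,2|1]+\tau[3,2|1]=0$$
say that $X_0(z)=X_2(qz)$, $X_2(z)=X_1(qz)$ and $X_1(z)=X_0(qz)$. Thus the
$X_i$ are invariant under $z\mapsto q^3z$, so they are constant and equal.
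Their sum is zero, so they vanish, proving iii). By i)--iii) and their
shifts, $\kappa$ vanishes on every plane of the scroll $R_q$.

We also need a bound on degrees. Regard $\kappa$ as a polynomial
$\kappa(a;b,c)$ of tridegree $(7,7,7)$, and let $\kappa_m$ be its part of
total degree $m$. By i), the form $\kappa_m(a;a,c)$ vanishes on four lines
through the origin. If $m\le3$ it is therefore zero, so $\kappa_m$ is a
constant multiple of $(a-b)(b-c)(c-a)$. As $\kappa_m\in S(V)$, this forces
$\kappa_m=0$. Inverting the variables gives the same conclusion for
$m\ge18$. Consequently,
\begin{equation}\label{eq:degrees}
\gamma,\ [i,j|k]\in\spn(z^4,\dots,z^{17}).
\end{equation}

We now deform the curve. Since $\kappa$ maps to zero in
$H^0(\End\sE\otimes\omega_C)$, its pairing with the obstruction does not
depend on how $\sE$ is extended to a given first-order deformation of $C$.
We may thus extend $\sE$ using any local frame, without regard to the
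determinant. Consider the $1$-form
$$\alpha=\kappa(df_1;f_2,f_3)+\kappa(df_2;f_3,f_1)+\kappa(df_3;f_1,f_2)$$
on the space of triples $f=(f_1,f_2,f_3)$ in $V^*$. Let $f(z)$ be a frame of
$\Pi(z)$ near a smooth point $z_0$, and reglue a disc around $z_0$ by the
vector field $(z-z_0)^{-1}d/dz$. The obstruction to extending $s\in V$ is
then represented, up to sign, by the principal part with components
$s(df_i/dz)/(z-z_0)$. Taking the residue, we see that its pairing with
$\kappa$ is a nonzero multiple of $\alpha(df/dz)$ at $z_0$. Hence $\alpha$
vanishes along $C$.

On $R_q$, with $z$ and $\tau$ as independent coordinates and with the frame
$(p_0+\tau p_3,p_1,p_2)$, we have by iii) that
$$\alpha=\bigl(\gamma(z)+\tau\gamma(qz)\bigr)\frac{dz}z .$$
Vanishing along $C$ thus says that $\gamma(z)/(z^3h(z))$ is invariant under
$z\mapsto qz$, hence constant. Since $h(0)\ne0$, the constant is zero by
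\eqref{eq:degrees}. This proves iv). As $\kappa$ vanishes on the planes of
$R_q$, a change of frame merely multiplies $\alpha$ by a determinant, so
$\alpha$ vanishes on the entire bundle of frames over $R_q$.

Finally, we smooth the $i$th node. Choose local coordinates with $uv=0$, and
a frame $f=f^0+f^1(u)+f^2(v)$ with $f^1(0)=f^2(0)=0$. We scale the frame so
that $\Phi$ is $f_1\wedge f_2\wedge f_3$ times $du/u$ on one branch, and
times $-dv/v$ on the other. Let $\xi_1,\xi_2$ be the derivatives at $0$ of
$f^1,f^2$. On the deformation $uv=\epsilon$, the expression $s(f)$ is a
local lift of $s$. It differs from $s$ by $\epsilon s(\xi_2)/u$ on the first
branch and by $\epsilon s(\xi_1)/v$ on the second. The pairing of the
obstruction with $\kappa$ is therefore, up to sign,
$$\operatorname{Res}\,\alpha_{f^0+f^1(u)}(\xi_2)\frac{du}{u^2}
-\operatorname{Res}\,\alpha_{f^0+f^2(v)}(\xi_1)\frac{dv}{v^2}
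=d\alpha(\xi_1,\xi_2).$$

The two branches lie on two sheets of the scroll, consisting of the planes
$$\spn(p_0+\tau p_3,p_1,p_2)\quad\text{and}\quad
\spn(p_0,p_1,p_2+\tau'p_{-1})$$
with $z$ near $x_i$ and $\tau,\tau'$ near $0$. The form $d\alpha$ vanishes on
the bundle of frames over either sheet. These two frame bundles share the
hypersurface $\tau=\tau'=0$, and each branch is transverse to it because the
roots of $h$ are simple. It follows that $d\alpha(\xi_1,\xi_2)$ is a nonzero
multiple of the value of $d\alpha$ at $(p_0,p_1,p_2)$ on the vectors
$(p_3,0,0)$ and $(0,0,p_{-1})$. This value is
$$\kappa(p_{-1};p_3,p_1)-\kappa(p_3;p_1,p_{-1})=[-1,3|1].$$
Thus $[-1,3|1]$ vanishes at the $15$ nonzero points $x_i$. By
\eqref{eq:degrees} it is zero, and shifting gives v).
\end{proof}

The identities of the lemma are precisely the gluing conditions for a
section on a reducible surface, and this yields the proposition.

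\begin{proof}[Proof of Proposition \ref{prop:obstruction}] On $(\PP^1)^3$
with coordinates $a,b,c$, let $D_1$ be the union of the four divisors
$c=q^ib$ for $i=\pm1,\pm2$, and let $D_2,D_3$ be defined in the same way
using the pairs $(c,a)$ and $(a,b)$. We claim that the sections
$$\kappa^1=\kappa(a;b,c)|_{D_1},\qquad\kappa^2=\kappa(b;c,a)|_{D_2},\qquad
\kappa^3=\kappa(c;a,b)|_{D_3}$$
of $\sO(7,7,7)$ glue to a section on $D=D_1+D_2+D_3$.

The surface $D$ is Cohen-Macaulay, so it suffices to check this away from
finitely many points. Apart from $(0,0,0)$ and $(\infty,\infty,\infty)$, the
points lying on more than one $D_m$ have the form $(q^iz,q^jz,q^kz)$ with
$z\in\CC^*$. Suppose first that exactly two of the $D_m$ pass through the
point, say $D_1$ and $D_2$. They are smooth and transverse there, and
$\kappa^1-\kappa^2=[i,j|k]$ on their intersection. Here $|i-k|$ and $|j-k|$
are $1$ or $2$, while $|i-j|$ is $0$, $3$ or $4$. The difference thus
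vanishes by parts i), ii) and v) of Lemma \ref{lem:vanishing}.

If all three pass through the point, then $i,j,k$ are consecutive integers
in some order. In logarithmic coordinates the $D_m$ are three planes through
a common line, and they contain the directions $a\partial_a$,
$b\partial_b$, $c\partial_c$ respectively. The sum of these is the direction
of the line. Functions on the three planes which vanish on the line
therefore glue if and only if
$$a\partial_a\kappa^1+b\partial_b\kappa^2+c\partial_c\kappa^3=0$$
along it. Parts iii) and iv) of the lemma now complete the proof of the
claim.

The divisor $D$ has tridegree $(8,8,8)$, and $\sO(-1,-1,-1)$ has no
cohomology. Hence the glued section extends uniquely to a polynomial
$\Theta$ of tridegree $(7,7,7)$. By uniqueness $\Theta$ is alternating, so
it lies in $\bw^3V$. Then $\kappa-\Theta$ vanishes on $D_1$ and on $b=c$, so
it lies in $V\otimes N_q$. By Lemma \ref{lem:bundle}, $\kappa$ and $\Theta$
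have the same image in $V\otimes W$.
\end{proof}

\section{The tangent developable}

The remaining conditions concern only the scroll and the hyperplane
$V'=\ker y$, and they are open in $q$ and $y$. In this section we check them
for $q=1$, where everything is equivariant under $\SL_2$. The planes of
$R_1$ over $z=0$ are those between $\spn(e_0,e_1)$ and
$\spn(e_0,\dots,e_3)$, and the others are their translates.

We write $\beta\in\bw^2V^*$ as $\sum_{i<j}\beta_{ij}e_i\wedge e_j$. Pairing
with the multiples of $(c-b)^5$, we find that the annihilator $N_1^\perp$ is
defined by
\begin{equation}\label{eq:perp}
\begin{aligned}
\beta_{05}-5\beta_{14}+10\beta_{23}&=0,&
\beta_{06}-4\beta_{15}+5\beta_{24}&=0,\\
\beta_{16}-5\beta_{25}+10\beta_{34}&=0,&\qquad
\beta_{07}-14\beta_{25}+35\beta_{34}&=0,\\
\beta_{27}-5\beta_{36}+10\beta_{45}&=0,&
\beta_{17}-4\beta_{26}+5\beta_{35}&=0.
\end{aligned}
\end{equation}

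\begin{prop}\label{prop:petri} Let $y=e_1+e_5$ and $V'=\ker y$. Then
$N_1\cap\bw^2V'=0$, and no nonzero element of $S(V')$ vanishes on all the
planes of $R_1$.
\end{prop}

\begin{proof} For $\beta=y\wedge\sum w_ie_i$, the equations \eqref{eq:perp}
reduce to
$$w_0=w_2=w_4=w_6=0,\qquad w_5=w_1,\qquad w_7=5w_3.$$
These are six independent conditions, so contraction with $y$ is injective
on $N_1$. This is the first assertion. We also see that the annihilator of
$\bw^2V'$ in $N_1^\perp$ is spanned by
$$\beta=y\wedge w,\qquad w=e_3+5e_7 .$$

Let $\Sigma\subseteq V^*\otimes N_1^\perp$ be the annihilator of $\bw^3V$.
Let $\Sigma_R\subseteq\Sigma$ be the span of the spaces
$S(\Pi)\subseteq\Pi\otimes\bw^2\Pi$ as $\Pi$ runs over $R_1$, and let
$\Sigma_y\subseteq\Sigma$ be the annihilator of $V'\otimes\bw^2V'$. We will
show that
\begin{equation}\label{eq:goal}
\dim\Sigma_R\ge112\quad\text{and}\quad\Sigma_R\cap\Sigma_y=0 .
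\end{equation}
Then $\Sigma_R\to S(V')^*$ is injective, hence surjective, and this is the
second assertion.

The space $\Sigma_R$ is an $\SL_2$-submodule of $(V^*)^{\otimes3}$. Give
$e_i$ degree $i$. In degrees at most $7$, we identify $(V^*)^{\otimes3}$
with $\CC[T_1,T_2,T_3]$ by sending $e_i$ in the $n$th factor to $T_n^i/i!$.
Infinitesimal translation then acts as multiplication by $T_1+T_2+T_3$. For
$m\le7$, it follows that the multiplicity in $\Sigma_R$ of the irreducible
module of dimension $22-2m$ is at least the dimension of the degree-$m$ part
of $\Sigma_R$ modulo $T_1+T_2+T_3$. Now $\Sigma_R$ contains
$e_i\otimes(e_i\wedge e_j)$ for
$$(i,j)=(0,1),\ (0,2),\ (0,3),\ (1,2),\ (2,0),\ (1,3),\ (3,0),\ (3,1).$$
These elements have degrees $1,2,3,4,4,5,6,7$. They reduce to nonzero
multiples of $(T_2+T_3)^i(T_2^iT_3^j-T_2^jT_3^i)$, and the two of degree $4$
are independent. Hence
$$\dim\Sigma_R\ge20+18+16+2\cdot14+12+10+8=112 .$$

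We next write down linear forms vanishing on $\Sigma_R$. Given a polynomial
$F(t)$ of degree at most $8$, choose a symmetric $\tilde F(b,c)$ of bidegree
$(4,4)$ with $\tilde F(t,t)=F(t)$. Then $(c-b)^3\tilde F$ is well defined
modulo $N_1$, so it gives a linear form on $N_1^\perp$. For $F=t^j$ we call
this form $\theta_j$; explicitly,
$$\theta_{2m}(\beta')=\beta'_{m,m+3}-3\beta'_{m+1,m+2},\qquad
\theta_{2m+1}(\beta')=\tfrac12\beta'_{m,m+4}-\beta'_{m+1,m+3}.$$
For $0\le i\le2$ and $0\le j\le3$, the polynomial $a^it^j(t-a)^5$ then gives
a linear form on $V^*\otimes N_1^\perp$, namely
$$L_{ij}(y'\otimes\beta')=
\sum_{n=0}^5(-1)^n\binom5n\,y'_{i+n}\,\theta_{j+5-n}(\beta').$$
Suppose that $\Pi$ lies over $z\in\CC$. An element of $\Pi$ depends only on
the $3$-jet of a polynomial at $z$. An element of $\bw^2\Pi$ depends only on
the $4$-jet at $(z,z)$, and hence only on the $1$-jet of $F$. Since
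$(t-a)^5$ vanishes to order $5$ at $(z,z)$, all the $L_{ij}$ vanish on
$\Pi\otimes\bw^2\Pi$, and thus on $\Sigma_R$.

It remains to show that the $L_{ij}$ have no common nonzero root in
$\Sigma_y$. An element of $\Sigma_y$ has the form
$$y'\otimes\beta+y\otimes\beta',\qquad\beta'\in N_1^\perp,$$
and the condition that it annihilate $\bw^3V$ says that
$\beta'=y'\wedge w+y\wedge w'$ for some $w'$. The pairs $(y',w')$ for which
$\beta'$ satisfies \eqref{eq:perp} form a space of dimension $10$, and the
pairs $(0,y)$ and $(y,-2w)$ give the zero tensor. Hence
$\dim\Sigma_y\le8$. We have $\theta_1(\beta)=-1$ and $\theta_5(\beta)=1$,
while the other $\theta_j(\beta)$ vanish. The following table lists eight
solutions $(y',w')$, with the values of two of the $L_{ij}$ on each.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|ll}
y'&w'&\text{nonzero }\theta_j(\beta')&\multicolumn{2}{l}{\text{values}}\\
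\hline
7e_0+e_4&10e_6&\theta_0=7,\ \theta_4=3,\ \theta_8=-25&L_{00}=-20&L_{13}=-20\\
2e_4&5e_2-5e_6&\theta_0=-15,\ \theta_4=1,\ \theta_8=25&L_{00}=0&L_{13}=10\\
\hline
e_1&e_3&\theta_1=-2,\ \theta_5=1&L_{01}=-8&L_{23}=-10\\
e_5&5e_7&\theta_5=1&L_{01}=-4&L_{23}=-20\\
\hline
e_2-e_6&10e_0&\theta_2=-3,\ \theta_6=1&L_{02}=8&L_{11}=-20\\
2e_6&e_4-5e_0&\theta_2=1,\ \theta_6=1&L_{02}=-6&L_{11}=8\\
\hline
2e_3&0&\theta_7=5&L_{03}=-45&L_{12}=25\\
2e_7&0&\theta_7=-1&L_{03}=5&L_{12}=-1
\end{array}$$
The tensors in the four blocks have degrees $0,1,2,3$ modulo $4$, and
$L_{ij}$ is supported in degree $8+i+j$. The resulting $8\times8$ matrix is
therefore block diagonal. Its blocks have determinants $-200$, $120$, $-56$
and $-80$, so it is invertible. This proves \eqref{eq:goal}.
\end{proof}

For Theorem \ref{thm:section} we need one more calculation, for which a
different $y$ is convenient.

\begin{lem}\label{lem:tangent} Let $y=e_2+e_5$ and
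$\Pi=\spn(e_0,e_1,e_3)$. Then the map $P_1\to\bw^3(V^*/y)$ is injective, and
the preimage of the affine tangent space to $G(3,V^*/y)$ at $\Pi$ has
dimension at most $3$.
\end{lem}

\begin{proof} We eliminate $e_5=-e_2$, and write $e_{abc}$ for
$e_a\wedge e_b\wedge e_c$. The tangent space is spanned by the $e_{abc}$
with at least two indices in $\{0,1,3\}$. Suppose that $\sum c_j\pi_j$ maps
into it, and recall that all coefficients in \eqref{eq:pi} are nonzero. The
coefficients of
$$e_{046},\ e_{047},\ e_{147},\ e_{067},\ e_{167},\ e_{367},\ e_{467}$$
show that $c_j=0$ for $j=7,8,9,10,11,13,14$. The coefficients of
$$e_{124},\ e_{026},\ e_{027},\ e_{237},\ e_{024},\ e_{267}$$
are linear combinations, with both terms present, of the pairs
$$(c_4,c_7),\ (c_5,c_8),\ (c_6,c_9),\ (c_9,c_{12}),\ (c_3,c_6),\
(c_{12},c_{15}).$$
Hence $c_j=0$ for all $j\ge3$. The images of $\pi_0,\pi_1,\pi_2$ are
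independent, so both assertions follow.
\end{proof}

\section{Rank-$3$ Brill-Noether loci in genus $15$}

Before proving the main theorems, we show that stability follows from the
other properties of the bundle. We use the classical Brill-Noether theorem
\cite[Chapter V]{a-c-g-h} in the following form: a general curve of genus
$15$ has no $g^1_8$ and no $g^2_9$. The production of a pencil in the second
half of the proof is the argument of Paranjape and Ramanan \cite{p-r}.

\begin{lem}\label{lem:stable} Let $X$ be a smooth curve of genus $15$ with
no $g^1_8$ and no $g^2_9$. Let $\sE$ be a simple, globally generated bundle
of rank $3$ with $\det\sE\cong\omega_X$ and $h^0(\sE)=7$, such that
$\bw^2H^0(\sE)\to H^0(\bw^2\sE)$ is injective. Then $\sE$ is stable.
\end{lem}

\begin{proof} The slope of $\sE$ is $28/3$, so we must exclude quotient line
bundles of degree at most $9$, and line subbundles of degree at least $10$.

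Let $\sL$ be such a quotient; it is globally generated. If it were trivial,
a section of $\sE$ would split the quotient map, contradicting simplicity.
Hence $\deg\sL=9$ and $h^0(\sL)=2$. The kernel then has at least five
sections, so our hypothesis gives $h^0(\omega_X\otimes\sL^{-1})\ge10$. But
this dimension is $7$ by Riemann-Roch.

Now let $\sL$ be a subbundle of degree at least $10$. Our hypothesis gives
$h^0(\sL)\le1$, so $\sF=\sE/\sL$ has a six-dimensional space $U$ of
sections, while $h^0(\det\sF)=h^1(\sL)\le5$. Since $G(2,U)$ has dimension
$8$, the kernel of $\bw^2U\to H^0(\det\sF)$ contains a nonzero decomposable
vector. Thus $\sF$ has a line subbundle with two sections, necessarily of
degree at least $9$. As $\deg\sF\le18$, we obtain a quotient line bundle of
$\sE$ of degree at most $9$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] The conclusions of
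Proposition \ref{prop:petri} are open conditions on $(q,y)$. We choose
$(q,y)$ general, with $q$ not a root of unity, so that they hold for $N_q$,
$R_q$ and $V'=\ker y$. The planes of $R_q$ sweep out a subset of dimension
at most $4$ in $\PP(V^*)$, so we may also assume that none of them contains
$y$. We then choose $h$ general and form $(C,\sE)$ as above. The bundle
$\sE$ is generated by $V'$.

By Lemma \ref{lem:bundle}, $\sE$ is simple with $H^0(\sE)=V$, condition (I)
of Proposition \ref{prop:smoothing} holds, and $\bw^2V'\to W$ is injective.
Condition (II) is Proposition \ref{prop:obstruction}. Suppose that
$\kappa\in S(V')$ has $\mu_{V'}(\kappa)=0$. The first paragraph of the proof
of Lemma \ref{lem:vanishing} uses only this hypothesis, and shows that
$\kappa$ vanishes on all planes of $R_q$. Hence $\kappa=0$, and (III) holds.

Proposition \ref{prop:smoothing} now gives points of $Z$, arbitrarily close
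to $(0,V')$, at which $Z\to\Def(C)$ is \'etale and $h^0(\sE_b)=7$. At these
points $\bw^2H^0(\sE_b)\to H^0(\bw^2\sE_b)$ and $\mu_{H^0(\sE_b)}$ are
isomorphisms, which by Notation \ref{notn:tensors} gives the assertion on
the Petri map. Simplicity and generation by $V_b$ are open conditions on
$Z$, so they hold as well. The curves $C_b$ fill out a nonempty open subset
of $\Def(C)$. After shrinking it, they are smooth and Brill-Noether general,
and then the $\sE_b$ are stable by Lemma \ref{lem:stable}.

The curves for which the theorem holds thus form a constructible subset of
$\mathcal M_{15}$ containing a nonempty analytic open set. They therefore
contain a dense Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}] The triples $(q,y,\Pi)$
with $\Pi\in R_q$ form an irreducible variety, on which the conclusions of
Lemma \ref{lem:tangent} are open conditions. In the preceding proof we may
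thus assume that they hold for our $q$ and $y$ and a general $\Pi\in R_q$.
Since $h$ is general, they hold for $\Pi=\Pi(z)$ with $z$ general.

In particular, $\bw^3V'\to P_q^*$ is surjective, and by Lemma
\ref{lem:bundle} so is $\bw^3V'\to H^0(\omega_C)$. The span of $C$ in
$\bw^3(V^*/y)$ is the image of the hyperplane $\ker h\subseteq P_q$. Let
$T\subseteq P_q$ be the preimage of the affine tangent space to the
Grassmannian at $\Pi(z)$, so that $\dim T\le3$. It contains the ruling
through $\Pi(z)$, and hence the vector $\pi(z)$, on which $h$ does not
vanish. Thus $\dim(T\cap\ker h)\le2$. In other words, the intersection of
the Grassmannian with the span of $C$ has a tangent space of dimension at
most $1$ at $\Pi(z)$.

Both the surjectivity of $\bw^3V_b\to H^0(\omega_{C_b})$ and this bound
persist at nearby points of nearby curves in the family over $Z$. For a
smooth nonhyperelliptic $X=C_b$, the first says that $X$ is canonically
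embedded in a subspace $\PP^{14}\subseteq\PP^{34}$. The second says that
$G(3,7)\cap\PP^{14}$ agrees with $X$, as a scheme, near a general point of
$X$. Constructibility concludes the proof as before.
\end{proof}

\begin{rem} Since $\bw^3H^0(\sE)\to H^0(\omega_X)$ is surjective, the full
Petri map of $\sE$ is surjective onto $H^0(\End\sE\otimes\omega_X)$. Thus
$\sE$ remains a reduced isolated point when the determinant is allowed to
vary, although the Brill-Noether number for rank $3$, degree $28$ and seven
sections is $-20$.
\end{rem}

\end{document}
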